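\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\def\R{\mathbb R}
\def\M{\mathcal M}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assumption}[theo]{Assumption}

\title{Travelling waves or acceleration in monostable integro-differential
equations: a short proof of the dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
We study the equation $\partial_t u=J*u-u+f(u)$, where $f$ is monostable and
behaves like $u^\beta$, $\beta>1$, near zero. For kernels whose right tail
behaves like $x^{-\alpha}$, $\alpha>2$, Alfaro and Coville proved that
travelling waves exist exactly when $\beta\geq 1+\frac1{\alpha-2}$.

We give a short, self-contained proof of this theorem, including the critical
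case and the existence of a minimal speed. Non existence is read off from a
single integration of the wave equation, and existence rests on a pointwise
inequality for a truncated power. The proof covers every continuous kernel
with a finite first moment: waves exist if and only if
$\int_x^\infty J=O(x^{-\beta/(\beta-1)})$. We also obtain a short derivation of
the sharp rate of acceleration in the Cauchy problem.
\end{abstract}

\section{Introduction}\label{s:intro}

This note is concerned with the fronts of the integro-differential equation
\begin{equation}\label{eq}
\partial_t u=J*u-u+f(u),\quad t>0,\ x\in\R .
\end{equation}
The unknown $u(t,x)$ is the density of a population whose members jump
according to the probability density $J$. Its growth is governed by a
monostable function $f$, vanishing at $0$ and $1$ and positive in between.

\medskip

If $f'(0)>0$, travelling waves exist precisely when $J$ has an exponential
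moment in the direction of propagation \cite{CDM}, \cite{Yagisita}, and heavier
tails make the solutions accelerate \cite{Garnier}. A weak Allee effect,
$f(u)\sim ru^\beta$ with $\beta>1$, slows down growth at the leading edge and
can compensate for an algebraic tail. The threshold was found by Gui and Huan
\cite{GH} for the fractional Laplacian, and by Alfaro and Coville \cite{AC} for
\eqref{eq}: when $J(x)$ is comparable to $x^{-\alpha}$ at $+\infty$, there are
waves if and only if $\beta\geq1+\frac1{\alpha-2}$. Below the threshold,
solutions accelerate \cite{AC}. The exact rate, conjectured in \cite{AC}, was
established by Bouin, Coville and Legendre \cite{BCL} for symmetric, possibly
singular, kernels, and by Zhang and Zlato\v s \cite{ZZ} for the fractional
Laplacian.

Let us recall how the threshold is obtained in \cite{AC}. For existence, a
smooth supersolution is checked on three regions, through an asymptotic
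expansion of the convolution cut into four pieces. It is turned into waves by a
theorem of Coville, D\'avila and Mart\'inez \cite{CDM}, whose proof uses
ignition fronts and vanishing viscosity. For non existence, algebraic
subsolutions bound the tail of a wave from below. As in \cite{GH}, this bound is
then improved repeatedly by the maximum principle, until it contradicts the
integrability of $f(u)$. The later work \cite{BCZ}, on logarithmic Allee
effects, follows the same scheme for existence, and deduces non existence from
accelerating subsolutions of the kind built in \cite{BCL}.

\medskip

Our aim is to give a simpler proof. Write $p=\frac1{\beta-1}$ and
$K(x)=\int_x^\infty J$. Integrating the equation of a wave over $(x,\infty)$,
and using its monotonicity, one finds
\begin{equation}\label{idea}
Cu(x)\geq x\,u(2x)^\beta+xK(2x),\quad\forall x>0 .
\end{equation}
The first term on the right forces $u(x)=O(x^{-p})$, and the second one then
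forces $K(x)=O(x^{-p-1})$. This is the whole proof of non existence: it needs no
subsolution, no maximum principle and no iteration. Conversely, if
$K(x)=O(x^{-p-1})$, the power $x^{-p}$ truncated at height $1$ is a
supersolution, as one sees by separating the jumps longer than $x/2$ from the
others. A monotone iteration then produces waves of all admissible speeds at
once, whether positive, zero or negative.

Several ingredients are borrowed. Algebraic supersolutions, and integration over
the whole line to bound the speed, are in \cite{AC}. Integration over a
half-line is a classical step in the study of KPP waves, see for instance
\cite{CC}. That a supersolution yields a wave is known \cite[Theorem 1.3]{CDM},
\cite[Theorem 5]{Yagisita}. We reprove it so that no work is left to a citation.
Our proof is a variant of the method of Weinberger \cite{Weinberger} and
Yagisita \cite{Yagisita} (perturb, iterate, translate, pass to the limit),
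applied to the usual integral form of the wave equation \cite{WZ}; see also
\cite{DLZ}. To our knowledge, what is new is the use of \eqref{idea}, the
resulting criterion for general kernels, and the short treatment of the barriers
in Lemma \ref{lem:super} and Section \ref{s:acc}.

\section{Assumptions and main results}\label{s:results}

The two assumptions below are weaker than their counterparts in \cite{AC}.

\begin{assumption}[Dispersal kernel]\label{ass:J}
The function $J:\R\to[0,\infty)$ is continuous, $\int_\R J=1$, and
$m:=\int_\R|y|J(y)\,dy<\infty$.
\end{assumption}

\begin{assumption}[Nonlinearity with a weak Allee effect]\label{ass:f}
The function $f:[0,1]\to\R$ is Lipschitz, $f(0)=f(1)=0$, and $f>0$ on $(0,1)$.
There are $\beta>1$ and $r,\delta>0$ such that
$$
f(s)\leq rs^\beta\ \text{ on }[0,1],\qquad
f(s)\geq\delta s^\beta\ \text{ on }[0,\tfrac12].
$$
\end{assumption}

Throughout, $y_+=\max(y,0)$ and
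$$
K(x):=\int_x^\infty J(y)\,dy,\qquad J_1:=\int_\R yJ(y)\,dy,\qquad
p:=\frac1{\beta-1},\quad\text{so that }p\beta=p+1 .
$$

\begin{defi}[Fronts and travelling waves]
Let $\M$ be the set of nonincreasing functions from $\R$ to $[0,1]$. A front is
a function $u\in\M$ with $u(-\infty)=1$ and $u(\infty)=0$. A travelling wave
$(c,u)$ consists of a speed $c\in\R$ and a front $u$ such that
\begin{equation}\label{tw}
J*u-u+cu'+f(u)=0\quad\text{on }\R .
\end{equation}
Here $u\in C^1(\R)$ if $c\neq0$. If $c=0$, the term $cu'$ is dropped and $u$ may
be discontinuous.
\end{defi}

\begin{theo}[Existence of waves]\label{th:tw}
Under Assumptions \ref{ass:J} and \ref{ass:f}, suppose that
\begin{equation}\label{criterion}
\sup_{x>0}\,x^{p+1}K(x)<\infty .
\end{equation}
Then the speeds of the travelling waves form a half-line $[c^*,\infty)$, with
$c^*>J_1$.
\end{theo}

\begin{theo}[Non existence of waves]\label{th:notw}
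Under Assumptions \ref{ass:J} and \ref{ass:f}, if \eqref{criterion} fails, then
\eqref{eq} has no travelling wave.
\end{theo}

A bound on $J$ by a multiple of $x^{-\alpha}$, from above or from below,
integrates to the same bound on $K$ with $x^{1-\alpha}$. Since $\alpha-1\geq p+1$
means $\beta\geq1+\frac1{\alpha-2}$, we recover the main result of \cite{AC},
namely its Theorems 2.5 and 2.8.

\begin{cor}[The Alfaro--Coville dichotomy]\label{cor:AC}
Let Assumptions \ref{ass:J} and \ref{ass:f} be satisfied, and let $\alpha>2$,
$C>0$.
\begin{itemize}
\item[(i)] If $J(x)\leq Cx^{-\alpha}$ for $x\geq1$ and
$\beta\geq1+\frac1{\alpha-2}$, there is $c^*>J_1$ such that a wave of speed $c$
exists if and only if $c\geq c^*$.
\item[(ii)] If $J(x)\geq C^{-1}x^{-\alpha}$ for $x\geq1$ and
$\beta<1+\frac1{\alpha-2}$, there is no wave.
\end{itemize}
\end{cor}

The proof of Theorem \ref{th:tw} does not use the bound $f(s)\geq\delta s^\beta$,
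so it also gives Corollaries 2.6 and 2.7 of \cite{AC}. The profiles of \cite{AC}
are called decreasing, and come from \cite{CDM}, where monotonicity is meant in
the wide sense. For completeness, we check in the Appendix that they can be
chosen strictly decreasing.

\medskip

Our last result concerns the Cauchy problem, and is not needed for the above.

\begin{assumption}[Initial datum]\label{ass:u0}
The function $u_0:\R\to[0,1]$ is continuous, vanishes for large positive $x$, and
$\liminf_{x\to-\infty}u_0(x)>0$.
\end{assumption}

For the solution $u$ of \eqref{eq} starting from $u_0$ and $0<\lambda<1$, let
$x_\lambda(t):=\sup\{x:u(t,x)\geq\lambda\}$.

\begin{theo}[Position of the level sets]\label{th:acc}
Let Assumptions \ref{ass:J}, \ref{ass:f} and \ref{ass:u0} be satisfied, and let
$C>0$.
\begin{itemize}
\item[(i)] If $0<k\leq1$ and $K(x)\leq Cx^{-k(p+1)}$ for $x>0$, there is
$\overline C>0$ such that, for each $\lambda\in(0,1)$,
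$x_\lambda(t)\leq\overline Ct^{1/k}$ for large $t$.
\item[(ii)] If $0<k<1$ and $K(x)\geq C^{-1}x^{-k(p+1)}$ for $x\geq1$, there is
$\underline C>0$ such that
$$
\lim_{t\to\infty}\ \inf_{x\leq\underline Ct^{1/k}}u(t,x)=1 .
$$
\end{itemize}
\end{theo}

Let $J(x)$ be comparable to $x^{-\alpha}$ at $+\infty$. When
$\beta\geq1+\frac1{\alpha-2}$, the choice $k=1$ shows that propagation is at most
linear. Otherwise both parts apply with $k=\frac{\alpha-1}{p+1}<1$: invasion
occurs, and $x_\lambda(t)$ has the exact order
$t^{\frac{\beta}{(\alpha-1)(\beta-1)}}$. This contains Proposition 2.10 and
Theorem 2.11 of \cite{AC}, and agrees with the rate in \cite{BCL}. We do not
treat the singular kernels, or those without a first moment, which \cite{BCL}
also covers.

\medskip

Theorem \ref{th:tw} is proved in Section \ref{s:tw} and Theorem \ref{th:notw} in
Section \ref{s:notw}. Section \ref{s:acc} contains the proof of Theorem
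\ref{th:acc}.

\section{Travelling waves}\label{s:tw}

This section proves Theorem \ref{th:tw}. We start with the supersolution
$$
w(z):=\begin{cases}1&\text{if }z\leq1,\\ z^{-p}&\text{if }z>1.\end{cases}
$$
Only the case $k=1$ of the next lemma is needed here. The other values will
serve in Section~\ref{s:acc}.

\begin{lem}[A truncated power is a supersolution]\label{lem:super}
Let $0<k\leq1$, and assume $K(x)\leq Cx^{-k(p+1)}$ for $x>0$. Then there is
$c_0>0$ such that
$$
\int_\R J(y)\big(w(z-y_+^k)-w(z)\big)\,dy+f(w(z))\leq-c_0w'(z),
\quad\forall z\neq1 .
$$
\end{lem}

\begin{proof}
Both sides vanish for $z<1$. Let $z>1$. The difference $w(z-y_+^k)-w(z)$ is at
most $p(z/2)^{-p-1}y_+^k$ if $y_+^k\leq z/2$, by the mean value inequality, and
at most $1$ otherwise. As $K((z/2)^{1/k})\leq C(z/2)^{-p-1}$, the left-hand side
is at most
$$
p(1+m)(z/2)^{-p-1}+C(z/2)^{-p-1}+rz^{-p-1},
$$
which is a constant multiple of $-w'(z)=pz^{-p-1}$.
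\end{proof}

Next we write \eqref{tw} as a fixed point problem. Fix $M>1$ so large that
$g(s):=(M-1)s+f(s)$ is strictly increasing on $[0,1]$. For $u\in\M$ and $c\in\R$,
set
$$
H[u]:=J*u+g(u),\qquad Q_cu(x):=\int_0^\infty e^{-Ms}H[u](x+cs)\,ds .
$$
The map $Q_c$ sends $\M$ into $\M$, preserves order and commutes with
translations, and $Q_cu$ is nonincreasing in $c$. By dominated convergence,
\begin{equation}\label{limits}
Q_cu(\pm\infty)=u(\pm\infty)+M^{-1}f(u(\pm\infty)).
\end{equation}
Equation \eqref{tw} reads $Mu-cu'=H[u]$, and any bounded Lipschitz function $u$
satisfies
\begin{equation}\label{resolvent}
u(x)=\int_0^\infty e^{-Ms}(Mu-cu')(x+cs)\,ds .
\end{equation}
Hence a front $u$ is a wave of speed $c$ if and only if $Q_cu=u$. This is
immediate for $c=0$. For $c\neq0$, one direction is \eqref{resolvent}. In the
other, $u=Q_cu$ is continuous, as the convolution of a bounded function with an
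integrable one. So $H[u]$ is continuous, and differentiating $u=Q_cu$ gives
\eqref{tw}.

\begin{lem}[From supersolutions to waves]\label{lem:iteration}
Let $c\in\R$. Assume that for each $c'>c$ there is a front $v$ with
$Q_{c'}v\leq v$. Then there is a travelling wave of speed $c$.
\end{lem}

\begin{proof}
{\bf Iteration.} For $n\geq1$, let $c_n:=c+\frac1n$ and take a front $v_n$ with
$Q_{c_n}v_n\leq v_n$. The map $u\mapsto(1-\frac1n)Q_{c_n}u+\frac1nv_n$ preserves
$\M$ and its order, and sends $v_n$ below $v_n$. Its iterates starting from $v_n$
thus decrease to some $u_n\in\M$ and, by dominated convergence,
$$
u_n=\left(1-\tfrac1n\right)Q_{c_n}u_n+\tfrac1nv_n .
$$
We have $u_n(\infty)=0$ because $u_n\leq v_n$. By \eqref{limits},
$\ell:=u_n(-\infty)$ satisfies $\ell\geq(1-\frac1n)\ell+\frac1n$, so $\ell=1$.
Thus $u_n$ is a front, and $|u_n-Q_{c_n}u_n|\leq\frac1n$.

\smallskip
\noindent{\bf Passage to the limit.} Translate $u_n$ so that $u_n\geq\frac12$ on
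$(-\infty,0)$ and $u_n\leq\frac12$ on $(0,\infty)$. By Helly's theorem, a
subsequence converges to a right-continuous $u\in\M$ at every continuity point of
$u$. If $x$ is such a point and $x_n\to x$, monotonicity gives
$u_n(x_n)\to u(x)$. Since $u$ has at most countably many jumps, dominated
convergence gives first $H[u_n](x_n)\to H[u](x)$, and then
$Q_{c_n}u_n(x)\to Q_cu(x)$. So $u=Q_cu$ at continuity points, and therefore
everywhere, both sides being right-continuous. By \eqref{limits},
$u(\pm\infty)$ are zeros of $f$. As $u(\infty)\leq\frac12\leq u(-\infty)$, the
function $u$ is a front.
\end{proof}

The following identity bounds the speed from below, and is also the key to
Section \ref{s:notw}. It does not require \eqref{criterion}.

\begin{lem}[The integrated equation]\label{lem:flux}
Every travelling wave $(c,u)$ satisfies $c>J_1$ and, for all $x\in\R$,
\begin{equation}\label{flux}
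cu(x)=\Phi(x)+\int_x^\infty f(u(\xi))\,d\xi,\qquad\text{where }\
\Phi(x):=\int_\R J(y)\int_{x-y}^xu(\xi)\,d\xi\,dy .
\end{equation}
\end{lem}

\begin{proof}
The inner integral in $\Phi$ is at most $|y|$ in absolute value, so
$\Phi(\infty)=0$ and $\Phi(-\infty)=J_1$ by dominated convergence. Since
$\int_x^b(u(\xi-y)-u(\xi))\,d\xi=\int_{x-y}^xu-\int_{b-y}^bu$, Fubini's theorem
gives $\int_x^b(J*u-u)=\Phi(x)-\Phi(b)$. Integrating \eqref{tw} over $(x,b)$ and
letting $b\to\infty$, we get \eqref{flux}.

Letting $x\to-\infty$ yields $c=J_1+\int_\R f(u)$. If the integral were zero, $u$
would jump from $1$ to $0$. We would then have $c=0$ and $u=J*u$ almost
everywhere, which is impossible because $J*u$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tw}]
Since $w(z-y)\leq w(z-y_+)$, Lemma \ref{lem:super} with $k=1$ gives
$H[w]\leq Mw-c_0w'$, whence $Q_{c_0}w\leq w$ by \eqref{resolvent}. Therefore
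$$
c^*:=\inf\{c\in\R:\ Q_cv\leq v\text{ for some front }v\}\in[-\infty,c_0].
$$
By definition, no wave has speed less than $c^*$. As $Q_c$ is nonincreasing in
$c$, Lemma \ref{lem:iteration} provides a wave for every real $c\geq c^*$. All
these speeds exceed $J_1$ by Lemma \ref{lem:flux}, so $c^*$ is finite and
$c^*>J_1$.
\end{proof}

\section{Non existence of travelling waves}\label{s:notw}

Here we show that the existence of a wave implies \eqref{criterion}.

\begin{proof}[Proof of Theorem \ref{th:notw}]
Let $(c,u)$ be a wave, translated so that $u\geq\frac12$ on $(-\infty,0)$ and
$u\leq\frac12$ on $(0,\infty)$. Let $x>0$. The integral $\int_{x-y}^xu$ is at
least $-|y|u(x)$ for $y<0$, at least $0$ for $y\geq0$, and at least $x/2$ for
$y\geq2x$. Moreover $f(u)\geq\delta u(2x)^\beta$ on $(x,2x)$. Hence \eqref{flux}
gives
$$
(c+m)u(x)\geq\delta x\,u(2x)^\beta+\frac x2K(2x).
$$
Set $\varphi(x):=x^pu(x)$ and $A:=2^{p+1}(c+m)>0$. Multiplying by $2^{p+1}x^p$
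and recalling that $p\beta=p+1$, we obtain
\begin{equation}\label{key}
A\varphi(x)\geq\delta\varphi(2x)^\beta+\frac12(2x)^{p+1}K(2x),\quad\forall x>0 .
\end{equation}
For any $R>0$, the number $S:=\sup_{(0,R]}\varphi$ is finite, and \eqref{key} for
$x\leq R/2$ shows that $\delta S^\beta\leq AS$. Thus $\varphi\leq(A/\delta)^p$ on
$(0,\infty)$. The last term in \eqref{key} is therefore bounded, which is
\eqref{criterion}.
\end{proof}

This completes the proof of the dichotomy.

\section{Acceleration in the Cauchy problem}\label{s:acc}

We now prove Theorem \ref{th:acc}. Equation \eqref{eq} is an ordinary
differential equation in the space of bounded continuous functions. Data with
values in $[0,1]$ give global solutions with values in $[0,1]$, see for instance
\cite[Lemma 8]{Yagisita}.

Write $Pv:=\partial_tv-J*v+v-f(v)$. We use the usual comparison principle in the
following form. Let $v_1,v_2:[0,T]\times\R\to[0,1]$ be measurable, Lipschitz in
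$t$ uniformly in $x$, and such that $v_1\leq v_2$ at $t=0$. Suppose that, for
each $x$, either $v_1(\cdot,x)\leq v_2(\cdot,x)$, or
$Pv_1(\cdot,x)\leq Pv_2(\cdot,x)$ almost everywhere. Then $v_1\leq v_2$. Indeed,
$g$ being increasing, $D(t):=e^{Mt}\sup_x(v_1-v_2)_+$ satisfies
$D(t)\leq(1+\operatorname{Lip}g)\int_0^tD$, and so vanishes.

\subsection{Upper bound on the level sets}

We use the barrier of \cite[Section 5.2]{AC}. Once it is expressed in the
variable $x^k$, its verification reduces to Lemma \ref{lem:super}.

\begin{proof}[Proof of Theorem \ref{th:acc} (i)]
Translate so that $u_0=0$ on $[0,\infty)$. Let $v(t,x):=w(z)$ with
$z:=x_+^k-c_0t$, so that $u_0\leq v(0,\cdot)$. Since $k\leq1$, we have
$(x-y)_+^k\geq x_+^k-y_+^k$, and thus $v(t,x-y)\leq w(z-y_+^k)$. By Lemma
\ref{lem:super}, $Pv\geq0$ whenever $z\neq1$. Hence $u\leq v$, and
$x_\lambda(t)\leq(c_0t+\lambda^{-1/p})^{1/k}\leq(2c_0t)^{1/k}$ for large $t$.
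\end{proof}

\subsection{Lower bound on the level sets}

The mechanism is the one described in \cite{BCL}: long jumps seed a distant
region, and the reaction then takes over. We represent these jumps by a constant
source term.

\begin{proof}[Proof of Theorem \ref{th:acc} (ii)]
{\bf Step one: growth on half-lines.} For all $a,\lambda\in(0,1)$ there are
$\tau,R>0$ such that, for all $t\geq0$ and $X\in\R$,
\begin{equation}\label{growth}
u(t,\cdot)\geq a\ \text{ on }(-\infty,X]\quad\Longrightarrow\quad
u(t+\tau,\cdot)\geq\lambda\ \text{ on }(-\infty,X-R].
\end{equation}
Indeed, let $U$ solve \eqref{eq} with $U(0,x)=a\min(1,(-x)_+)$. It is
nonincreasing in $x$, by comparison with its translates. Letting $x\to-\infty$ in
the equation integrated in time, we see that $\ell(t):=U(t,-\infty)$ solves
$\ell'=f(\ell)$, $\ell(0)=a$, and so tends to $1$. Thus $U(\tau,-R)\geq\lambda$
for some $\tau,R>0$, and \eqref{growth} follows by comparison.

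Translate so that $u_0\geq a$ on $(-\infty,0]$ for some $a\in(0,1)$. Iterating
\eqref{growth} with $\lambda=a$ gives $u(n\tau,\cdot)\geq a$ on $(-\infty,-nR]$
for all integers $n\geq0$. Since $\partial_tu\geq-u$, it follows, with
$d:=\frac12ae^{-\tau}<\frac12$ and $b:=R/\tau$, that
\begin{equation}\label{bulk}
u(t,x)\geq2d,\quad\forall t\geq0,\ \forall x\leq-bt .
\end{equation}

\smallskip
\noindent{\bf Step two: a subsolution.} For $X\geq1$, put $\sigma:=dK(2X)>0$. Let
$\Theta$ vanish on $(-\infty,0]$ and then solve
$$
(1+m)\Theta'=\sigma+\delta\Theta^\beta,\qquad\Theta(0)=0,
$$
up to the time $T=T(X)$ at which it reaches $d$. It is nondecreasing and convex
on $(-\infty,T]$. By the lower bound on $K$,
\begin{equation}\label{time}
T=\int_0^d\frac{(1+m)\,ds}{\sigma+\delta s^\beta}
\leq\sigma^{-\frac1{p+1}}\int_0^\infty\frac{(1+m)\,ds}{1+\delta s^\beta}
\leq C_1X^k,
\end{equation}
with $C_1$ independent of $X$. As $k<1$, we have $(1+b)T\leq X$ for all large
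$X$. For such $X$ and $0\leq t\leq T$, define
$$
v(t,x):=\begin{cases}2d&\text{if }x\leq-bT,\\
\Theta(s),\quad s:=t-(x-X)_+,&\text{if }x>-bT.\end{cases}
$$
For $x\leq-bT$ we have $v\leq u$ by \eqref{bulk}. Let $x>-bT$, so that
$v(0,x)=0$. If $s<0$, then $Pv=-J*v\leq0$. If $s>0$, then $x<X+T$, so $y\geq2X$
implies $x-y\leq-bT$. As $\Theta$ is nondecreasing, convex and at most $d$,
$$
v(t,x-y)\geq\Theta(s-|y|)+d\,\mathbf 1_{\{y\geq2X\}}
\geq\Theta(s)-|y|\Theta'(s)+d\,\mathbf 1_{\{y\geq2X\}} .
$$
Integrating against $J$, we get
$$
J*v-v+f(v)\geq-m\Theta'(s)+\sigma+\delta\Theta(s)^\beta=\Theta'(s)=\partial_tv .
$$
By comparison $v\leq u$. In particular $u(T,\cdot)\geq d$ on $(-\infty,X]$.

\smallskip
\noindent{\bf Step three: conclusion.} The time $T(X)$ is continuous in $X$, and
tends to $\infty$ with $X$ because $\sigma\to0$. So every large $t$ equals $T(X)$
for some large $X$, and \eqref{time} gives $u(t,\cdot)\geq d$ on
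$(-\infty,(t/C_1)^{1/k}]$. Applying \eqref{growth} with $a=d$ and an arbitrary
$\lambda\in(0,1)$, we obtain the result with $\underline C=(2C_1)^{-1/k}$.
\end{proof}

\appendix

\section{Strict monotonicity}

We show that, in Theorem \ref{th:tw}, each speed $c\geq c^*$ has a strictly
decreasing profile. This is used nowhere above. Fix $\theta\in(0,1)$ such that
$f(s)\leq s/2$ on $[0,\theta]$.

Let $(c,u)$ be a wave with $u(a)=u(b)$ for some $a<b$. From $u=Q_cu$ and
monotonicity, each of $J*u$ and $g(u)$ takes equal values at $a+cs$ and $b+cs$,
for all $s\geq0$. If $c>0$, it follows that $u$ is constant on $[a,\infty)$. If
$c\leq0$, then $J_1<0$, so $J>0$ in a neighbourhood of some interval
$[-y_2,-y_1]$ with $0<y_1<y_2$. The equality $J*u(a)=J*u(b)$ then makes $u$
constant on $[a+y_1,b+y_2]$. By induction $u$ is constant on each
$[a+ny_1,b+ny_2]$, and these intervals overlap for large $n$. In both cases
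$x_0:=\sup\{x:u(x)>0\}$ is finite.

By \eqref{tw}, $J*u=0$ on $[x_0,\infty)$, so $J=0$ on $(0,\infty)$. Consequently
$0\leq J*u(x)\leq u(x)\int_{x-x_0}^0J$ for $x<x_0$. If $c\neq0$, this gives
$|cu'|\leq(1+r)u$, which contradicts $u(x_0)=0$ by Gronwall's lemma. So $c=0$,
and \eqref{tw} shows that $f(u(x))/u(x)\to1$ as $x\uparrow x_0$. To sum up, a
wave which is not strictly decreasing satisfies, for some $x_0\in\R$,
\begin{equation}\label{bad}
c=0,\qquad u>\theta\ \text{ on }(-\infty,x_0),\qquad
J*u=0\ \text{ on }[x_0,\infty).
\end{equation}

It remains to treat the speed $0$, when $c^*\leq0$. Take waves $(\frac1n,u_n)$
with $u_n(0)=\theta$. By \eqref{tw}, $J*u_n(0)\geq\theta-f(\theta)\geq\theta/2$.
The passage to the limit in Lemma \ref{lem:iteration}, with $\theta$ in place of
$\frac12$, gives a wave $(0,u)$ with $u\leq\theta$ on $(0,\infty)$ and
$J*u(0)>0$. These two properties exclude \eqref{bad}, so $u$ is strictly
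decreasing. \qed

\end{document}
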